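\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\xR}{\mathbf{R}}
\newcommand{\xT}{\mathbf{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title{Convexity and the Muskat problem with a viscosity jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The large data theory of the Muskat problem rests on maximum principles which have been
available only when the two viscosities are equal or when one of them vanishes. We obtain
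such principles for arbitrary viscosities, throughout the Rayleigh--Taylor stable regime.
Firstly, in any dimension, every convex function of the interface gives a Lyapunov function,
and the squared $L^2$-norm is a convex function of time. Secondly, in two space dimensions,
slopes less than one cannot increase, and such solutions stay smooth as long as the velocity
is bounded and the Rayleigh--Taylor coefficient stays away from zero. Finally, we prove
global regularity for data with a small slope, under a quantitative form of the
Rayleigh--Taylor condition. These data may be arbitrarily large in the Wiener and Besov
norms whose smallness was required so far. All the proofs start from the fact that the
Rayleigh--Taylor condition expresses the subharmonicity of the pressure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Muskat equation}
Two incompressible fluids fill a porous medium. At time $t$ they occupy the domains
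\[
\Omega^\pm(t)=\{(x,y)\in\xT^n\times\xR\,;\ \pm(y-h(t,x))>0\},
\]
and we call $\Sigma(t)$ the graph of $h(t,\cdot)$. The period of the torus is arbitrary.
The fluids have viscosities $\mu^\pm>0$ and densities $\rho^->\rho^+$. Their velocities
$u^\pm\in L^2(\Omega^\pm)$ obey Darcy's law
\begin{equation}\label{darcy}
\mu^\pm u^\pm=-\nabla_{x,y}\phi^\pm,\qquad \operatorname{div}_{x,y}u^\pm=0,\qquad
\phi^\pm=P^\pm+\rho^\pm gy .
\end{equation}
We choose units such that $g(\rho^--\rho^+)=1$ and $\mu^-+\mu^+=1$. The pressure is
continuous and the interface moves with both fluids. With $N=(-\nabla h,1)$, this reads
\begin{equation}\label{bc}
\phi^--\phi^+=h,\qquad \partial_th=u^-\cdot N=u^+\cdot N\qquad\text{on }\Sigma .
\end{equation}
The velocities are determined by $h$, and the only parameter left is the Atwood number
\[
A=\mu^--\mu^+ .
\]
The reflection $y\mapsto-y$ changes $(h,A)$ into $(-h,-A)$, so we assume from now on that
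$0\le A<1$. The limit $A=1$ is the Hele-Shaw equation, or one-phase Muskat problem.

The Rayleigh--Taylor coefficient is $a=(\partial_yP^+-\partial_yP^-)\vert_\Sigma$. We mostly
work with
\begin{equation}\label{omega}
\omega=(1+|\nabla h|^2)\,a=1+A\,\partial_th
\end{equation}
(see Lemma~\ref{L:contour}). A solution is called \emph{stable} if $\omega>0$. This is the
condition under which the Cauchy problem is locally well-posed
\cite{CCG,Ma,NP,MP,Besov}.

Much is known at the two ends of the range of $A$. For $A=0$, C\'ordoba and Gancedo \cite{CG}
proved maximum principles for $h$ and, if $n=1$, for slopes less than one. These led to global
weak solutions \cite{CCGS}, to global regularity for small slopes \cite{CGSV}, and to Cameron's
theorem of global regularity for slopes less than one \cite{Cam}; see also \cite{CCHNX}. Large
slopes may become infinite \cite{CCFGL}. For $A=1$ there is a comparison principle, and
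solutions are global for large data \cite{DGN,AK}.

For $0<A<1$, the velocity is given only implicitly, by an integral equation. To our knowledge,
the only Lyapunov function known in this range is the $L^2$-norm, and no maximum principle was
known for either $h$ or its slope. Global solutions have been obtained for small data
\cite{SCH,CGS,Ma}. The best results are those of Gancedo, Garc\'ia-Ju\'arez, Patel and Strain
\cite{GGPS}, where the Wiener norm of $\nabla h_0$ is less than an explicit constant, and of
H.~Q.~Nguyen \cite{Ng}, where $h_0$ is small in $\dot B^1_{\infty,1}$; see the account in
\cite{Besov}. Both norms add up the contributions of all the scales. The question addressed
here is whether the maximum principles, and the global theory based on the slope, survive a
viscosity jump.

\subsection{Main results}
Our guide is Alazard's study \cite{Al} of the case $A=1$, which continues \cite{AMS}. There, a
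pointwise convexity inequality in the style of \cite{CC,CM} and the sign of $a$ are combined
to produce Lyapunov functions, some of them convex in time, and to control derivatives of the
solution. For two fluids, we bring the sign of $a$ into play by noticing that $\omega$ is the
density of the measure $\Delta_{x,y}P$. The equation for any $A$ is then the equation for $A=0$
with the positive weight $\omega$ inserted in the integral.

\medskip
\noindent\textbf{Lyapunov functions.}
Following \cite{Al}, we call a functional a strong Lyapunov function if it is non-increasing
and convex in time.

\begin{theorem}\label{T1}
Let $n\ge1$ and let $h$ be a smooth stable solution.

$i)$ For every $C^2$ convex function $\Phi\colon\xR\to\xR$,
\[
\frac{\dd}{\dd t}\int_{\xT^n}\Phi(h)\dd x\le0 .
\]
In particular, $\max_xh$ is non-increasing and $\min_xh$ is non-decreasing.

$ii)$ The squared $L^2$-norm is a strong Lyapunov function. More precisely,
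\begin{equation}\label{strong}
\frac12\frac{\dd^2}{\dd t^2}\int_{\xT^n}h^2\dd x
=\int_{\xT^n}\omega\,\big(\mu^-|u^-|^2+\mu^+|u^+|^2\big)\big\vert_{y=h}\dd x\ge0 .
\end{equation}
\end{theorem}

For $A=1$ the integrand in \eqref{strong} is $a|\nabla_{t,x}h|^2$, as in \cite{AMS,Al}. We have
not found \eqref{strong} in the literature even for $A=0$.

\medskip
\noindent\textbf{A maximum principle for the slope.}
In the remaining statements $n=1$, and solutions are the maximal stable solutions of
Theorem~\ref{T:Cauchy} below, with data in $H^2(\xT)$.

\begin{theorem}\label{T2}
Let $h$ be a maximal stable solution, defined on $[0,T)$.

$i)$ If $\max h_0'\cdot\max(-h_0')<1$, then $\max_x\partial_xh$ is non-increasing and
$\min_x\partial_xh$ is non-decreasing on $[0,T)$.

$ii)$ If $\|h_0'\|_{L^\infty}<1$ and $T<\infty$, then either $\inf\omega=0$ or
$\sup|Au^-|=\infty$, the extrema being taken over $t\in[0,T)$ and over $\Sigma(t)$.
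\end{theorem}

\noindent\textbf{Global regularity.}
It remains to propagate the Rayleigh--Taylor condition itself. Let $e_y=(0,1)$ and introduce
the vector field
\[
U=(U_1,U_2)=e_y+Au^-\quad\text{in }\overline{\Omega^-},\qquad\text{so that}\quad
\omega=U\cdot N\quad\text{on }\Sigma .
\]

\begin{theorem}\label{T3}
For all $L<1$ and $\Lambda\ge1$ there are $\eps_0,C>0$, independent of $A$ and of the period,
with the following property. Let $h_0\in H^2(\xT)$ and $\ell=\|h_0'\|_{L^\infty}$. Assume that
\begin{equation}\label{hyp}
\ell\le L,\qquad A\ell\le\eps_0,\qquad
|U|\le\Lambda\ \text{ and }\ U_2-\ell|U_1|\ge\frac1\Lambda\ \text{ on }\Sigma(0).
\end{equation}
Then the solution is global, it is smooth for $t>0$, and
\[
|\partial_xh|\le\ell,\qquad \omega\ge\frac1{2\Lambda},\qquad |\partial_x^2h|\le\frac Ct .
\]
Moreover $h(t)$ converges exponentially fast in $C^1(\xT)$ to the mean value of $h_0$.
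\end{theorem}

To give a version which does not mention the velocity, set
\[
\mathfrak b(h)=\sup_x\int_0^\infty\Big(\inf_{|\sigma|\le1/4}
\int_\xR\frac{|h(x+z)-h(x)-\sigma z|}{(|z|+r)^3}\dd z\Big)\dd r .
\]

\begin{corollary}\label{Cor}
A smooth periodic function $h_0$, with $\ell=\|h_0'\|_{L^\infty}$, generates a global smooth
stable solution in each of the following cases.
\begin{enumerate}[i)]
\item $\omega\ge1/\Lambda$ and $|u^-|\le\Lambda$ on $\Sigma(0)$, and $\ell\le\eps_1(\Lambda)$.
\item $\ell\le L<1$, $|Au^-|\le1/2$ on $\Sigma(0)$, and $A\le\eps_2(L)$.
\item $\ell+\mathfrak b(h_0)\le\eps_3$, where $\eps_3$ is an absolute constant.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}[i)]
\item Cases $i)$ and $iii)$ hold uniformly in $A$. In case $i)$ only the slope has to be
small. Case $ii)$ with $A=0$ is the periodic version of the result of \cite{Cam} for slopes less
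than one.
\item In $\mathfrak b$ the supremum in $x$ is taken after the sum over the scales, whereas in
$\dot B^1_{\infty,1}$ it is taken before. To see the difference, fix a non-zero
$\chi\in C_c^\infty(\xR)$ and distinct points $x_1,\dots,x_J$ of $\xT$, and let $h_0$ be the
periodization of $\eps\sum_j\lambda^j\chi((x-x_j)/\lambda^j)$. By scaling, the $j$-th bump
contributes at most $C\eps\min(1,\lambda^{2j}|x-x_j|^{-2})$ to the integral defining
$\mathfrak b$. Hence $\ell+\mathfrak b(h_0)\le C\eps$ for $\lambda$ small, with $C$ independent
of $J$. The $\dot B^1_{\infty,1}$-norm of $h_0$, and a fortiori the Wiener norm of $h_0'$, is at
least $cJ\eps$.
\item The constant $\eps_0$ is not explicit, so Theorem~\ref{T3} does not contain the explicit
bound of \cite{GGPS}. We do not prove that stability persists for all stable data with slope
less than one, and our results on the slope are limited to $n=1$.
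\end{enumerate}
\end{remark}

\section{Preliminaries}

Periodic functions are viewed as functions on $\xR^n$. Integrals over $\xR^n$ are principal
values, both at the singularity and at infinity, whenever this is needed.

\subsection{A reformulation}
Set $\bar u=\mu^-u^-+\mu^+u^+$ on $\Sigma$, and let $c_n=2/|S^n|$.

\begin{lemma}\label{L:contour}
For a smooth solution, the identity \eqref{omega} holds, together with
\begin{equation}\label{jump}
\mu^-u^--\mu^+u^+=aN-e_y\quad\text{on }\Sigma,
\end{equation}
and
\begin{equation}\label{contour}
\partial_th(x)=\int_{\xR^n}K(x,x')\,\omega(x')\dd x',
\end{equation}
where
\[
K(x,x')=c_n\frac{\nabla h(x)\cdot(x-x')-(h(x)-h(x'))}
{\big(|x-x'|^2+(h(x)-h(x'))^2\big)^{\frac{n+1}2}} .
\]
\end{lemma}

\begin{proof}
Let $q=\phi^\pm\pm y/2$ in $\Omega^\pm$. This is the pressure, up to a linear function of $y$.
As $q$ is continuous, the jump of its gradient across $\Sigma$ is parallel to $N$, hence equal
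to $aN$. By \eqref{darcy} this is \eqref{jump}. Taking the scalar product with $N$ gives
\eqref{omega}, and $\omega$ has mean value $1$ because $\int\partial_th\dd x=0$.

Thus $\Delta_{x,y}q$ is the image of the measure $\omega\dd x$ by $x\mapsto(x,h(x))$, and
$\nabla_{x,y}q\to\pm e_y/2$ as $y\to\pm\infty$. It follows that
\begin{equation}\label{single}
\nabla_{x,y}q(x,y)=\frac{c_n}2\int_{\xR^n}
\frac{(x-x',\,y-h(x'))}{\big(|x-x'|^2+(y-h(x'))^2\big)^{\frac{n+1}2}}\,\omega(x')\dd x'.
\end{equation}
Indeed, both sides are periodic and curl-free, with the same divergence and the same limits at
infinity. The principal value at infinity converges locally uniformly, since the leading part of
the kernel is odd and $\omega-1$ is the divergence of a periodic field. By the classical jump
relations, the sum of the two traces of $\nabla_{x,y}q$ on $\Sigma$ is twice the principal value
of \eqref{single}. By \eqref{darcy} this sum is $-\bar u$. Since $\partial_th=\bar u\cdot N$, we
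obtain \eqref{contour}.
\end{proof}

\subsection{The Cauchy problem}
Let $n=1$ and let $\mathcal O$ be the set of those $h\in H^2(\xT)$ for which $\omega>0$. We use
the following local theory.

\begin{theorem}[from \cite{Ma}, and \cite{MM} for $A=0$]\label{T:Cauchy}
The traces of $u^\pm$ on $\Sigma$ depend continuously on $h$, from $H^2(\xT)$ to $H^1(\xT)$, and
$\mathcal O$ is open. Each $h_0\in\mathcal O$ generates a maximal solution
$h\in C^0([0,T);\mathcal O)$, which is smooth on $(0,T)\times\xT$. The existence time is locally
bounded from below on $\mathcal O$, so that, if $T<\infty$, the solution does not remain in a
compact subset of $\mathcal O$.
\end{theorem}

If $h$ is a solution, so is $\lambda^{-1}h(\lambda t,\lambda x)$. This scaling changes the period
and preserves the size of $\partial_xh$, $\omega$ and $U$.

\subsection{Cauchy integrals}\label{S:Cauchy}
In this paragraph $n=1$, time is frozen, $h$ is smooth and $|\partial_xh|\le\ell\le1$. We write
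\[
f=\partial_xh,\qquad Z(x)=x+ih(x),\qquad m(x,z)=\frac{h(x+z)-h(x)}z=\int_0^1f(x+sz)\dd s,
\]
and we set
\[
\cC g(x)=\frac1\pi\int_\xR\frac{g(x')\dd x'}{Z(x)-Z(x')},\qquad b=\RE\cC\omega,\qquad
W=U_1-iU_2 .
\]
The function $W$ is bounded and holomorphic in $\Omega^-$, and it tends to $-i$ as
$y\to-\infty$. Since $2\mu^-=1+A$, we have $(1+A)U=e_y-2A\nabla_{x,y}q$. Hence \eqref{single} and
\eqref{jump} give
\begin{gather}
(1+A)W(\zeta)=-i-\frac A\pi\int_\xR\frac{\omega(x')\dd x'}{\zeta-Z(x')}
\qquad(\zeta\in\Omega^-),\label{W}\\
\bar u_1-i\bar u_2=-\cC\omega,\qquad (1+A)U=e_y+A\bar u+A\,aN\qquad\text{on }\Sigma.\label{Ubar}
\end{gather}

We denote by $[g]_\gamma$ the H\"older seminorm of $g$ on $\xR$. The next lemma is a form of
Privalov's theorem. Set $\kappa(x,x')=\log(1+im(x,x'-x))$ and
\[
\mathcal Tg(x)=\frac1\pi\int_\xR\kappa(x,x')\,\partial_xg(x')\dd x'.
\]

\begin{lemma}\label{L:Privalov}
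There is an absolute constant $C_0$ such that, for smooth periodic $g$,
\[
[\mathcal Tg]_{3/4}\le C_0\,\ell\,[g]_{3/4},\qquad
[\cC g]_{3/4}\le C_0\big([g]_{3/4}+\|g\|_{L^\infty}[f]_{3/4}\big).
\]
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
|\kappa|+|x-x'|\,|\partial_{x'}\kappa|+|x-x'|^2\,|\partial_x\partial_{x'}\kappa|\le C\ell .
\]
Let $\xi=|x_1-x_2|$. After an integration by parts,
\[
\mathcal Tg(x_1)-\mathcal Tg(x_2)=-\frac1\pi\int\big(g(x')-g(x_1)\big)\,
\partial_{x'}\big(\kappa(x_1,x')-\kappa(x_2,x')\big)\dd x'.
\]
For $|x'-x_1|>2\xi$ we use the bound for $\partial_x\partial_{x'}\kappa$. For $|x'-x_1|\le2\xi$ we
treat the two kernels separately with the bound for $\partial_{x'}\kappa$. In the second one we
first replace $g(x_1)$ by $g(x_2)$, at the cost of $|g(x_1)-g(x_2)|$ times two values of
$\kappa$. Each contribution is at most $C\ell[g]_{3/4}\xi^{3/4}$.

For the second estimate, note that $\cC(g\,\partial_xZ)=Hg+\mathcal Tg$, where the Hilbert
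transform $H$ is bounded for $[\cdot]_{3/4}$. Apply this to $g/\partial_xZ$.
\end{proof}

\begin{lemma}\label{L:reflection}
For all $x\in\xR$, $r>0$ and $|\sigma|\le1/4$,
\begin{equation}\label{Wprime}
|W'(Z(x)-ir)|\le CA\|W\|_{L^\infty}\int_\xR\frac{|h(x+z)-h(x)-\sigma z|}{(|z|+r)^3}\dd z,
\end{equation}
where $C$ is absolute. In particular $|W'(Z(x)-ir)|\le CA\ell\|W\|_{L^\infty}/r$.
\end{lemma}

\begin{proof}
Let $\zeta=Z(x)-ir$. On $\Sigma$ we have
$\omega\dd x=\frac i2(W\dd Z-\overline W\dd\overline Z)$. Insert this in the derivative of
\eqref{W}. By Cauchy's formula the term $W\dd Z$ contributes $AW'(\zeta)$, so
\[
W'(\zeta)=-\frac{iA}{2\pi}\int_\Sigma\frac{\overline W\dd\overline Z}{(\zeta-Z)^2}.
\]
Let $S$ be the orthogonal reflection in the line of slope $\sigma$ through $Z(x)$. The vector
$S\zeta-Z(x)$ makes an angle less than $\pi/6$ with $e_y$, so $S\zeta\in\Omega^+$ and
$\int_\Sigma W(S\zeta-Z)^{-2}\dd Z=0$. Taking the complex conjugate, we find
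\[
\int_\Sigma\frac{\overline W\dd\overline Z}{(\zeta-SZ)^2}=0 .
\]
At the point $Z=Z(x+z)$, both $|\zeta-Z|$ and $|\zeta-SZ|=|S\zeta-Z|$ are at least $c(|z|+r)$,
while $|Z-SZ|\le2|h(x+z)-h(x)-\sigma z|$. Subtracting the two integrals proves \eqref{Wprime}.
The last assertion is the case $\sigma=0$.
\end{proof}

\section{Lyapunov functionals}

This section contains the proof of Theorem~\ref{T1}. The first statement comes from a pointwise
convexity inequality for the transpose of $K$. The integration along rays used below goes back,
for $\Phi(h)=h^2$, to \cite{CCGS}.

\begin{lemma}\label{L:convex}
Let $\Phi\in C^2(\xR)$ and $x'\in\xR^n$. For $r>0$ and $\theta\in S^{n-1}$, set
$s(r,\theta)=(h(x'+r\theta)-h(x'))/r$. Then
\[
\int_{\xR^n}\Phi'(h(x))K(x,x')\dd x
=-c_n\int_{S^{n-1}}\int_0^\infty\int_0^{s(r,\theta)}
\frac{\tau\,\Phi''(h(x')+r\tau)}{(1+\tau^2)^{\frac{n+1}2}}\dd\tau\dd r\dd\theta .
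\]
In particular this quantity is non-positive if $\Phi$ is convex.
\end{lemma}

\begin{proof}
Let $\Theta$ be the odd primitive of $(1+\tau^2)^{-(n+1)/2}$. In polar coordinates
$x=x'+r\theta$,
\[
K(x,x')\dd x=c_n\,\partial_r\big(\Theta(s)\big)\dd r\dd\theta .
\]
Now $s\to0$ as $r\to\infty$, and $s(0,\theta)=\nabla h(x')\cdot\theta$ is odd in $\theta$. So
$\int K(x,x')\dd x=0$, and we may replace $\Phi'(h(x))$ by $\Phi'(h(x))-\Phi'(h(x'))$. The function
\[
F(r)=\int_0^{s(r,\theta)}\big(\Phi'(h(x')+r\tau)-\Phi'(h(x'))\big)\Theta'(\tau)\dd\tau
\]
vanishes at $0$ and at infinity, and
\[
F'(r)=\big(\Phi'(h(x))-\Phi'(h(x'))\big)\partial_r\big(\Theta(s)\big)
+\int_0^s\tau\,\Phi''(h(x')+r\tau)\,\Theta'(\tau)\dd\tau .
\]
Integrating in $r$ and $\theta$ gives the formula.
\end{proof}

Multiply \eqref{contour} by $\Phi'(h(x))$ and integrate over $\xT^n$. By periodicity we may
exchange the roles of the two variables in the integral truncated to $|x-x'|<R$, and then let
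$R\to\infty$. We get
\[
\frac{\dd}{\dd t}\int_{\xT^n}\Phi(h)\dd x
=\int_{\xT^n}\omega(x')\Big(\int_{\xR^n}\Phi'(h(x))K(x,x')\dd x\Big)\dd x'\le0 .
\]
The choices $\Phi(h)=(\pm h-c)_+^3$ give the monotonicity of the extrema. This proves statement
$i)$. For later use we record the case $n=1$, $\Phi(h)=h^2$:
\begin{equation}\label{loglaw}
\frac{\dd}{\dd t}\int_\xT h^2\dd x
=-\frac1\pi\int_\xT\int_\xR\omega(x)\log\big(1+m(x,z)^2\big)\dd z\dd x .
\end{equation}

We turn to statement $ii)$.

\begin{lemma}
Every smooth solution, stable or not, satisfies the equality in \eqref{strong}.
\end{lemma}

\begin{proof}
By \eqref{bc} and Green's formula,
\[
\frac12\frac{\dd}{\dd t}\int h^2\dd x=-D,\qquad
D=\sum_\pm\frac1{\mu^\pm}\iint_{\Omega^\pm}|\nabla_{x,y}\phi^\pm|^2\dd y\dd x .
\]
Set $e^\pm=\mu^\pm|u^\pm|^2$ on $\Sigma$. Differentiating $\phi^--\phi^+=h$ in time gives
$\partial_t\phi^--\partial_t\phi^+=a\,\partial_th$ on $\Sigma$. Another use of Green's formula
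then yields
\[
\frac{\dd D}{\dd t}=\int\partial_th\,\big(e^--e^+-2a\,\partial_th\big)\dd x .
\]
Let $u_y$ denote the vertical component of a vector $u$. The scalar product of \eqref{jump} with
$\bar u$ is $\mu^-e^--\mu^+e^+=a\,\partial_th-\bar u_y$. As $2\mu^\mp=1\pm A$, this means that
\[
e^--e^+-2a\,\partial_th=-A(e^-+e^+)-2\bar u_y .
\]
Next, the fields $2u^\pm_yu^\pm-|u^\pm|^2e_y$ are divergence-free and decay at infinity. This gives
the Rellich identities $\int2u^\pm_y\,\partial_th\dd x=\int|u^\pm|^2\dd x$ (see \cite{EFV} for
their use in transmission problems). Therefore $\int2\bar u_y\,\partial_th\dd x=\int(e^-+e^+)\dd x$,
and we conclude that
\[
\frac{\dd D}{\dd t}=-\int(1+A\,\partial_th)(e^-+e^+)\dd x .\qedhere
\]
\end{proof}

\section{The equation for the slope}

Here we prove Theorem~\ref{T2}. From now on $n=1$ and we use the notation of
\S\ref{S:Cauchy}.

\subsection{The maximum principle}
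The kernel $K$ is smooth when $n=1$. We can thus differentiate \eqref{contour} in $x$ without
differentiating $\omega$, which is the main advantage of this formulation. The result is
\begin{equation}\label{slope}
\partial_tf=b\,\partial_xf+\int_\xR k(x,z)\,\frac{m(x,z)-f(x)}{z^2}\dd z,
\end{equation}
where
\[
k(x,z)=\frac2\pi\,\omega(x+z)\,\frac{1+f(x)m(x,z)}{(1+m(x,z)^2)^2}.
\]
For $\omega=1$ this is the equation used in \cite{CG}.

As long as $\max f\cdot\max(-f)<1$ and $\omega>0$, we have $k>0$. At a maximum point of $f$ we have
$\partial_xf=0$ and $m\le f$, so $\partial_tf\le0$. Likewise $\partial_tf\ge0$ at a minimum point.
So $\max f$ and $\max(-f)$, which are non-negative by periodicity, do not increase, and the
condition on their product persists. Since $h$ is continuous in $C^1(\xT)$ at $t=0$, this proves
statement $i)$ of Theorem~\ref{T2}.

\subsection{H\"older estimates}
Fix $L<1$ and $\Lambda\ge1$, and consider the assumption
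\begin{equation}\label{H}
|f|\le L,\qquad \omega\ge1/\Lambda,\qquad |U|\le\Lambda\qquad\text{on }\Sigma .
\end{equation}
Unless otherwise stated, the constants $c,C,k_1,k_2>0$ depend only on $L$ and $\Lambda$. It follows
from \eqref{H} and \eqref{Ubar} that
\begin{equation}\label{bounds}
c\le a\le\omega\le C,\qquad k_1\le k\le k_2,\qquad |Ab|\le C .
\end{equation}
Since $k(x,0)=2a(x)/\pi$ and $\frac2\pi\int(m-f)z^{-2}\dd z=-|D|f$, we may also write
\eqref{slope} as
\begin{equation}\label{slope2}
\partial_tf=b\,\partial_xf-a|D|f+R,\qquad
R=\int_\xR\big(k(x,z)-k(x,0)\big)\frac{m(x,z)-f(x)}{z^2}\dd z .
\end{equation}

\begin{lemma}\label{L:Holder}
Assume that \eqref{H} holds at some time, and that $|\partial_xf|\le1$ at that time. Then
\begin{equation}\label{Holder}
[\omega]_{3/4}+[a]_{3/4}+[\cC\omega]_{3/4}+[\cC(\omega^2)]_{3/4}+[R]_{3/4}\le C .
\end{equation}
Moreover, for all $x_1,x_2$ and with $\xi=|x_1-x_2|$,
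\begin{equation}\label{log}
|b(x_1)-b(x_2)|+\Big|\int_{|z|\le\xi}k(x_1,z)\frac{\dd z}z\Big|\le C\log(2+\xi).
\end{equation}
\end{lemma}

\begin{proof}
Let $X=[\omega]_{7/8}$. As $\omega$ is bounded, $[\omega]_{1/2}\le CX^{4/7}$. The function $m$ is
Lipschitz and $|m-f|\le\min(|z|,2)$, so $|R|\le C(1+X^{4/7})$. Now \eqref{omega} gives
\[
\partial_x\omega=A\big(b\,\partial_xf-a|D|f+R\big).
\]
The function $|D|f$ is bounded in $L^8(I)$, uniformly over the intervals $I$ of length one. This
follows by splitting $f$ with a cutoff and using the $L^8$-boundedness of the Hilbert transform.
By \eqref{bounds} and Morrey's inequality, $X\le C(1+X^{4/7})$. Hence $X\le C$.

Together with Lemma~\ref{L:Privalov}, this bounds the first four terms in \eqref{Holder}. It also
shows that $k$ is H\"older continuous of exponent $7/8$ in $(x,z)$, and that $|R|\le C$. When $x$
varies by $\xi\le1$, the two factors $k(x,z)-k(x,0)$ and $m-f$ vary by at most
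$C\min(\xi,|z|)^{7/8}$ and $C\min(\xi,|z|)$. So $R$ varies by at most
\[
C\int\frac{\min(\xi,|z|)^{7/8}\min(|z|,1)+\min(|z|,1)^{7/8}\min(\xi,|z|)}{z^2}\dd z
\le C\xi^{3/4}.
\]
This completes the proof of \eqref{Holder}.

In the integral in \eqref{log}, the part $|z|\le1$ is bounded by the H\"older continuity of $k$,
and the rest by $C\log(2+\xi)$. The term involving $b$ is controlled by \eqref{Holder} if
$\xi\le1$. If $\xi\ge1$, the previous argument bounds the contribution of $|x'-x_1|\le2\xi$ to
both $b(x_1)$ and $b(x_2)$. Outside this region the two kernels differ by at most
$C\xi/|x'-x_1|^2$.
\end{proof}

\subsection{The smoothing effect}
We use the method of moduli of continuity of Kiselev, Nazarov and Volberg \cite{KNV}, which
Cameron \cite{Cam} applied to the case $A=0$. At large scales we know nothing about $k$ beyond
\eqref{bounds} and \eqref{log}. There we argue in the spirit of the H\"older estimates for rough
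kernels in \cite{Si}.

\begin{proposition}\label{P:smoothing}
Let $h$ be a smooth solution on $[0,T]$ which satisfies \eqref{H} at all times. Then
$\|\partial_x^2h(t)\|_{L^\infty}\le C/t$.
\end{proposition}

\begin{proof}
We shall choose successively three small constants $\delta\le1/4$, $\beta<\delta/4$ and $\eta$.
Define a continuous function $\varrho$ by
\[
\varrho(r)=r-r^{3/2}\quad(0\le r\le\delta),\qquad
\varrho'(r)=\frac\beta{r\log(er/\delta)}\quad(r>\delta).
\]
It is increasing, concave and unbounded, it has a corner at $\delta$, and
$\varrho(\delta)\ge\delta/2$. Let $\xi_*=\varrho^{-1}(2)$. We claim that
\begin{equation}\label{modulus}
|f(t,x_1)-f(t,x_2)|<\varrho\big(|x_1-x_2|/\lambda(t)\big)\quad\text{for }x_1\ne x_2,
\qquad\lambda(t)=\lambda_0+\eta t,
\end{equation}
where $\lambda_0>0$ is so small that \eqref{modulus} holds at $t=0$. The claim implies that
$|\partial_xf|\le1/(\eta t)$.

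Suppose it fails, and let $t_0$ be the infimum of the times where it does. At time $t_0$ the
non-strict inequality holds. Because of the term $r^{3/2}$ and the smoothness of $f$, this forces
$|\partial_xf(t_0)|<1/\lambda(t_0)$. Hence, for $t$ near $t_0$, \eqref{modulus} holds for close
points. It also holds for distant points, as $|f|<1$. By periodicity and compactness, $t_0>0$ and
equality is reached at time $t_0$ for some $x_1\neq x_2$.

By scaling we may assume that $\lambda(t_0)=1$, so that Lemma~\ref{L:Holder} applies. We label the
points so that $f(x_1)-f(x_2)=\varrho(\xi)$ with $\xi=|x_1-x_2|<\xi_*$. We treat the case
$x_1>x_2$; the other one only differs by signs. For all $w\in\xR$,
\begin{equation}\label{touch}
\begin{aligned}
f(x_1+w)-f(x_1)&\le\varrho(|\xi+w|)-\varrho(\xi),\\
f(x_2)-f(x_2+w)&\le\varrho(|\xi-w|)-\varrho(\xi).
\end{aligned}
\end{equation}
It follows that $\xi\ne\delta$ and that $\partial_xf(x_1)=\partial_xf(x_2)=\varrho'(\xi)$. By
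concavity,
\begin{equation}\label{tangent}
f(x_1+w)-f(x_1)\le\varrho'(\xi)w\le f(x_2+w)-f(x_2)\qquad\text{for }|w|\le\xi .
\end{equation}
Finally, by the definition of $t_0$,
\begin{equation}\label{break}
E:=\partial_tf(x_1)-\partial_tf(x_2)\ge-\eta\,\xi\varrho'(\xi).
\end{equation}
We now contradict \eqref{break}.

\smallskip
\emph{Case $\xi<\delta$.} Set $p_1=|D|f(x_1)$ and $p_2=-|D|f(x_2)$. Recall that
$|D|f(x)=\frac1\pi\int(f(x)-f(x+w))w^{-2}\dd w$. Using \eqref{tangent} for $|w|\le\xi$, and the
bound $\min(|w|,2)$ for the increments of $f$ elsewhere, we get $p_1,p_2\ge-C\log(2/\xi)$. On the
other hand,
\begin{align*}
p_1+p_2&=\frac1\pi\int\frac{\varrho(\xi)-f(x_1+w)+f(x_2+w)}{w^2}\dd w\\
&\ge\frac1\pi\int_0^{\xi/2}\frac{2\varrho(\xi)-\varrho(\xi+2w)-\varrho(\xi-2w)}{w^2}\dd w
\ge\frac{\xi|\varrho''(\xi)|}\pi=\frac3{4\pi}\sqrt\xi .
\end{align*}
Here we discarded the non-negative contribution of $|w|>\xi/2$ and compared $f(x_1\pm w)$ with
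$f(x_2\mp w)$. We then used the concavity of $\varrho$, and the fact that
$\varrho''\le\varrho''(\xi)$ on $(0,\xi)$. By \eqref{slope2} and \eqref{Holder},
\[
E\le-\min\big(a(x_1),a(x_2)\big)(p_1+p_2)+C\xi^{3/4}\log(2/\xi)\le-c\sqrt\xi,
\]
provided $\delta$ is small enough. We fix such a $\delta$. Then \eqref{break} is impossible if
$\eta<c$.

\smallskip
\emph{Case $\xi>\delta$.} Now we use \eqref{slope}. By \eqref{tangent}, for $|z|\le\xi$ we have
\[
m(x_1,z)-f(x_1)\le\tfrac12\varrho'(\xi)z\le m(x_2,z)-f(x_2).
\]
Since $k\ge0$, it follows from \eqref{log} that the transport terms and the region $|z|\le\xi$
contribute to $E$ at most
\[
C\varrho'(\xi)\log(2+\xi)\le C\beta/\xi .
\]
For $|z|>\xi$, set
\[
G_1=m(x_1,z)-f(x_1),\qquad G_2=f(x_2)-m(x_2,z),\qquad g=\varrho(\xi+|z|)-\varrho(\xi).
\]
We have $g\le\beta\log(1+|z|/\xi)$, and $G_1,G_2\le g$ by \eqref{touch}. If $|z|\ge2\xi$, then
\[
m(x_1,z)-m(x_2,z)=\frac1z\int_{x_2}^{x_1}\big(f(w+z)-f(w)\big)\dd w
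\le\frac{\xi}{|z|}\varrho(|z|)\le\frac{\varrho(\xi)+g}2,
\]
so that $(G_1-g)+(G_2-g)\le-\varrho(\xi)/2$. Consequently, for all $|z|>\xi$,
\[
k(x_1,z)G_1+k(x_2,z)G_2\le2k_2\,g-\frac{k_1}2\varrho(\xi)\mathbf 1_{|z|\ge2\xi}.
\]
Dividing by $z^2$ and integrating, we find
\[
E\le\frac1\xi\Big(C\beta-\frac{k_1\delta}4\Big)\le-\frac{k_1\delta}{8\xi_*},
\]
provided $\beta$ is small enough. We fix such a $\beta$, which determines $\xi_*$. As
$\xi\varrho'(\xi)\le1$, \eqref{break} is impossible if $\eta<k_1\delta/(8\xi_*)$.
\end{proof}

\subsection{The continuation criterion}
We now prove statement $ii)$ of Theorem~\ref{T2}. Assume that $T<\infty$ and that neither
alternative occurs. By statement $i)$, \eqref{H} holds on $[0,T)$ for some $L$ and $\Lambda$. By
Proposition~\ref{P:smoothing} and Lemma~\ref{L:Holder}, the quantities
$\|\partial_xf\|_{L^\infty}$, $[a]_{3/4}$, $[b]_{3/4}$ and $[R]_{3/4}$ are bounded on $[T/2,T)$. In
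this paragraph the constants may depend on the solution.

Let $\Delta_j$ be the Littlewood--Paley projectors and $f_j=\Delta_jf$. If $M_j=\chi(2^{-j}D)$ with
$\chi\in C_c^\infty$, then writing $M_j$ as a convolution gives
\begin{equation}\label{comm}
\|[M_j,g]\|_{L^2\to L^2}\le C2^{-3j/4}[g]_{3/4}.
\end{equation}
Applying $\Delta_j$ to \eqref{slope2}, we deduce that
\[
\big\|\partial_tf_j-b\,\partial_xf_j+a|D|f_j\big\|_{L^2}\le C2^{-3j/4}.
\]
On the spectrum of $f_j$ we can write $\partial_x=2^jM_j$ and $|D|=2^j\widetilde M_j^2$, for
multipliers of the above type with $M_j$ skew-adjoint and $\widetilde M_j$ self-adjoint. So
\eqref{comm} also implies that
\[
\int\big(a|D|f_j-b\,\partial_xf_j\big)f_j\dd x\ge\big(c2^j-C2^{j/4}\big)\|f_j\|_{L^2}^2 .
\]
For large $j$ we obtain $\|f_j(t)\|_{L^2}\le\|f_j(T/2)\|_{L^2}+C2^{-7j/4}$. Thus $h$ is bounded in
$H^{5/2}(\xT)$ on $[T/2,T)$. As $\omega\ge1/\Lambda$, the solution remains in a compact subset of
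$\mathcal O$. This contradicts Theorem~\ref{T:Cauchy}.

\section{Persistence of the Rayleigh--Taylor condition}

To prove Theorem~\ref{T3}, we show that the values of $U$ on $\Sigma(t)$ are close to values taken
by $U$ inside the fluid at time $0$. The reason is that, at time $t$, the scales much larger than
$t$ have hardly moved, while the scales much smaller than $t$ have been smoothed out. Each of the
logarithmically many scales in between changes $U$ by $O(A\ell)$.

\begin{proposition}\label{P:frozen}
Let $h$ be a smooth solution on $[0,T]$ which satisfies \eqref{H} and $|f|\le\ell\le L$ at all
times. Set $\eps=A\ell$. There are $\eps_*$ and $C$, depending only on $L$ and $\Lambda$, such that
the following holds if $0<\eps\le\eps_*$. For all $x$ and all $t\in(0,T]$, the point
$\zeta=Z(t,x)-it/\eps^2$ belongs to $\Omega^-(0)$ and
\[
|W(t,Z(t,x))-W(0,\zeta)|\le C\sqrt\eps .
\]
\end{proposition}

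\begin{proof}
By the maximum principle, $|W|\le\Lambda$ in $\Omega^-$. By Proposition~\ref{P:smoothing}, we may
apply Lemma~\ref{L:Holder} after a rescaling. With \eqref{Ubar}, this gives at each time
$s\in(0,T]$
\begin{equation}\label{scaled}
[\omega]_{3/4}+[\cC\omega]_{3/4}+[\cC(\omega^2)]_{3/4}+[W\circ Z]_{3/4}\le Cs^{-3/4}.
\end{equation}
The proof is in two steps.

\smallskip
\emph{Step 1: from the interface to $\zeta$, at time $t$.} By \eqref{scaled} and Cauchy's formula,
$|W'(Z(x)-ir)|\le Ct^{-3/4}r^{-1/4}$. We use this bound for $r\le\eps t$. For $r\ge\eps t$ we use the
bound $C\eps/r$ of Lemma~\ref{L:reflection}. Integrating in $r$, we get
\begin{equation}\label{step1}
|W(t,Z(t,x))-W(t,\zeta)|\le C\eps^{3/4}+C\eps\log(1/\eps).
\end{equation}

\emph{Step 2: from time $t$ to time $0$, at the point $\zeta$.} Let $\alpha=\IM\kappa=\arctan m$. As
$K=\partial_x\alpha/\pi$, it follows from \eqref{omega} and \eqref{contour} that
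\[
\psi(x)=x+\frac A\pi\int_\xR\alpha(x,x')\,\omega(x')\dd x'
\]
is a primitive of $\omega$, and $\partial_t\psi$ is periodic. Moreover
\[
A\,\partial_t\alpha(x,x')=\big(\omega(x)-\omega(x')\big)\RE\frac1{Z(x)-Z(x')} .
\]
Differentiating $\psi$ in time therefore gives
\[
\partial_t\psi=A\IM\mathcal T(\partial_t\psi)+\omega b-\RE\cC(\omega^2).
\]
If $C_0\eps\le1/2$, Lemma~\ref{L:Privalov} allows us to absorb the first term on the right.
Recalling that $|Ab|\le C$, we infer from \eqref{scaled} that
\begin{equation}\label{psit}
[A\,\partial_t\psi(s)]_{3/4}\le Cs^{-3/4}.
\end{equation}

Set $d=t/\eps^2$. Since $|A\,\partial_th|=|\omega-1|\le C$ and $A\ge\eps$, the interface moves
vertically by at most $Ct/\eps=C\eps d$ during $[0,t]$. So, for small $\eps$ and all $s\le t$, the
point $\zeta$ lies below $Z(s,x)$ at a depth at least $d/2$. In particular
$|\zeta-Z(s,x')|\ge c(|x'-x|+d)$. We differentiate \eqref{W} in time and integrate by parts, using
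$\partial_t\omega=\partial_x\partial_t\psi$:
\[
(1+A)\,\partial_tW(\zeta)=\frac A\pi\int_\xR
\frac{\big(\partial_t\psi(x')-\partial_t\psi(x)\big)\partial_xZ(x')-i\,\omega(x')\partial_th(x')}
{(\zeta-Z(x'))^2}\dd x'.
\]
By \eqref{psit}, $|\partial_tW(s,\zeta)|\le Cs^{-3/4}d^{-1/4}+C/d$. Hence
\[
|W(t,\zeta)-W(0,\zeta)|\le C(t/d)^{1/4}+Ct/d\le C\sqrt\eps .
\]
Together with \eqref{step1}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
On $\Sigma(0)$ we have $\omega=U\cdot N\ge U_2-\ell|U_1|>0$, so $h_0\in\mathcal O$. Let $h$ be the
maximal stable solution, defined on $[0,T)$. By Theorem~\ref{T2}, $|f|\le\ell$ on $[0,T)$. For
$\theta\ge0$, consider the convex set
\[
\mathcal K_\theta=\big\{V\in\xR^2\,;\ |V|\le\Lambda+\theta,\quad
V_2-\ell|V_1|\ge1/\Lambda-\theta\big\}.
\]
Convex functions of the bounded harmonic field $U$ are subharmonic. So, if $U$ takes its values
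in $\mathcal K_\theta$ on $\Sigma(t)$, it does so in all of $\Omega^-(t)$.

Fix $\theta=1/(2\Lambda)$, and let $T^*\le T$ be the supremum of the times up to which
$U\in\mathcal K_\theta$. On $[0,T^*)$ we have $\omega\ge1/(2\Lambda)$, and \eqref{H} holds with
$2\Lambda$ in place of $\Lambda$. If $A\ell=0$, then $U=e_y$ and $T^*=T$. Otherwise, by
continuity, there is $t_1>0$ such that $U\in\mathcal K_{\theta/3}$ on $[0,t_1]$. We apply
Proposition~\ref{P:frozen} with initial time $t_1$. It shows that, for $t_1<t<T^*$,
\[
U\in\mathcal K_{\theta/3+C\sqrt{\eps_0}}\subset\mathcal K_{2\theta/3}\quad\text{on }\Sigma(t),
\]
provided $\eps_0$ is small enough in terms of $L$ and $\Lambda$. Hence $T^*=T$ in this case too,
and statement $ii)$ of Theorem~\ref{T2} implies that $T=\infty$.

The bound on $\partial_x^2h$ follows from Proposition~\ref{P:smoothing}, applied from arbitrarily
small positive times. Finally, let $\langle h\rangle$ be the mean value of $h$, which is conserved.
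Since $|m|\le1$ and $\omega\ge1/(2\Lambda)$, the right-hand side of \eqref{loglaw} is at most
$-c\|h-\langle h\rangle\|_{L^2}^2$, where $c$ now depends on the period. So $h-\langle h\rangle$
decays exponentially in $L^2$, and hence in $C^1$ by interpolation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
In case $i)$ we have $|U|\le2\Lambda$ and $U_2-\ell|U_1|\ge\omega-2\ell\Lambda$. So \eqref{hyp} holds
with $L=1/2$ and with $2\Lambda$ in place of $\Lambda$, if $\eps_1$ is small enough.

In case $ii)$ we have $|U-e_y|\le1/2$. Then $|U|\le3/2$ and $U_2-\ell|U_1|\ge1-1/\sqrt2>1/4$, so
\eqref{hyp} holds with $\Lambda=4$, if $\eps_2$ is small enough.

In case $iii)$, we take the infimum over $\sigma$ in \eqref{Wprime} and integrate over $r>0$. This
gives $\|W+i\|_{L^\infty}\le C\,\mathfrak b(h_0)\|W\|_{L^\infty}$. If $\eps_3$ is small enough, we
get $|U-e_y|\le1/2$ again, and \eqref{hyp} holds with $L=1/2$ and $\Lambda=4$.
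\end{proof}

\end{document}
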